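\documentclass[a4paper,12pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{assumption}[thm]{Assumption}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\sS}{\mathcal{S}}
\newcommand{\nN}{\mathcal{N}}
\newcommand{\xX}{\mathcal{X}}
\newcommand{\yY}{\mathcal{Y}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dd}{\,\mathrm{d}}

\title{Global well-posedness for the mass-critical stochastic nonlinear
Schr\"odinger equation on $\RR$: a proof by variation of constants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Fan and Xu that the defocusing
quintic Schr\"odinger equation on $\RR$ with conservative multiplicative
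noise is globally well-posed for all data in $L^\infty_\omega L^2_x$, with
all moments of the Strichartz norm finite. Conjugation by the deterministic
\emph{nonlinear} flow turns the equation into an It\^o equation in $L^2$
with Lipschitz coefficients, which is solved for all times at once. No
truncation of the nonlinearity, subcritical approximation, bootstrap or
random partition of time is needed. The proof also gives Gaussian tails, and
requires neither smoothness nor decay of the noise in space.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Main result}

This article gives a short construction of global solutions to
\begin{equation}\label{eq:snls}
i\partial_t u+\Delta u=|u|^4u+u\circ\dot W,\qquad x\in\RR,\quad t\ge0,
\end{equation}
for $L^2$ data of any size. Here $W$ is a real-valued Wiener process and
$\circ$ is the Stratonovich product. We ask only the following of the noise.

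\begin{assumption}\label{as:noise}
We have $W=\sum_k\phi_kB_k$, where the $B_k$ are independent standard
Brownian motions and the $\phi_k$ are real-valued functions on $\RR$ with
\[
\Lambda^2:=\sum_k\|\phi_k\|_{L^\infty}^2<\infty .
\]
\end{assumption}

Fan and Xu \cite{FX18} take $W=\Phi\tilde W$, where $\tilde W$ is
cylindrical on $L^2(\RR)$ and $\Phi$ is a trace-class operator into a
weighted Sobolev space $\mathcal H\hookrightarrow L^\infty$ of real
functions. This is a special case. Indeed, let $e_k$ be the singular vectors
of $\Phi$ with non-zero singular value, and put $\phi_k=\Phi e_k$ and
$B_k=\langle\tilde W,e_k\rangle$. Then
$\Lambda^2\le C\sum_k\|\Phi e_k\|_{\mathcal H}^2<\infty$, and the $B_k$
generate the same filtration as $W$.

Write $\sS(t)=e^{it\Delta}$, $\nN(u)=|u|^4u$ and $F=\sum_k\phi_k^2$. For an
interval $I$, set
\[
\xX_1(I)=L^\infty(I;L^2_x),\qquad \xX_2(I)=L^5(I;L^{10}_x),
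\]
and give $\xX=\xX_1\cap\xX_2$ the sum of the two norms. Adaptedness refers
to the usual augmentation $(\mathcal F_t)$ of the filtration generated by
the initial datum and the $B_k$. Constants $C$ are absolute, and constants
$C_M$ depend on $M$ alone. The following statement contains the main theorem
of \cite{FX18}.

\begin{thm}\label{th:main}
Let $W$ satisfy Assumption~\ref{as:noise}, and let $u_0$ be independent of
$(B_k)$ with $\|u_0\|_{L^\infty_\omega L^2_x}\le M$. There is a continuous
adapted $L^2$-valued process $(u(t))_{t\ge0}$ such that
\begin{equation}\label{eq:bound}
\|u\|_{L^\rho_\omega\xX(0,T)}\le
C_M\big(1+\Lambda\sqrt{\rho T}+\Lambda^2T\big)
\qquad\text{for all }T>0,\ 5\le\rho<\infty,
\end{equation}
and such that almost surely, for all $t\ge0$, one has
$\|u(t)\|_{L^2_x}=\|u_0\|_{L^2_x}$ and
\begin{equation}\label{eq:duhamel}
\begin{split}
u(t)={}&\sS(t)u_0-i\int_0^t\sS(t-s)\nN(u(s))\dd s\\
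&-i\sum_k\int_0^t\sS(t-s)\big(\phi_ku(s)\big)\dd B_k(s)
-\frac12\int_0^t\sS(t-s)\big(Fu(s)\big)\dd s .
\end{split}
\end{equation}
The stochastic integrals are It\^o integrals, and the identity also holds in
$\xX(0,T)$. Every adapted solution of \eqref{eq:duhamel} on $[0,T]$ whose
paths lie almost surely in $\xX(0,T)$ coincides there with $u$.
\end{thm}

\begin{rmk}
The explicit form of \eqref{eq:bound} is not in \cite{FX18}. It gives
Gaussian tails: by Markov's inequality, $\|u\|_{\xX(0,T)}$ exceeds $e$ times
the right hand side with probability at most $e^{-\rho}$.
\end{rmk}

\begin{rmk}
The one deep result we quote is Dodson's bound for the deterministic
equation (Theorem~\ref{th:dodson}). The earlier proofs use it as well, and
it cannot be avoided, because the case $W=0$ of Theorem~\ref{th:main}
implies it by scaling. Besides this we use the Strichartz estimates and
general facts of stochastic calculus. We quote no result on stochastic or
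perturbed nonlinear Schr\"odinger equations.
\end{rmk}

The $L^2$ theory with multiplicative noise goes back to de Bouard and
Debussche \cite{BD}. Subcritical powers were treated further in
\cite{BRZ,Hornung}, and \cite{Hornung} includes local solutions at the
critical power. Fan and Xu solved \eqref{eq:snls} globally, for small data
in \cite{FXsmall} and for general data in \cite{FX18}; a streamlined version
appeared as \cite{FX21}. Zhang \cite{Zhang} proved global well-posedness in
all dimensions, also for non-conservative noise. Our argument differentiates
the nonlinearity three times, and we do not claim that generality.

\subsection{Construction of the solution}

In \cite{FX18,FX21}, the power is lowered to $5-\varepsilon$, and the
nonlinearity is switched off once the $\xX_2$ norm passes a level set by a
parameter $m$. The solution is the limit as $\varepsilon\to0$ and then
$m\to\infty$. To get bounds uniform in $m$, time is cut into random
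intervals on which a maximal function of the stochastic convolution is
small. On each of them, a stability theorem and a bootstrap compare the
solution with a deterministic one. (The concentration compactness argument
of \cite{FX18} is no longer needed in \cite{FX21}.) Zhang also works on a
random partition. He removes the noise on each piece by a gauge transform,
and proves stability for the resulting variable coefficient equation with
local smoothing estimates. Comparison through a stability theorem is also
the method used for other critical stochastic Schr\"odinger equations
\cite{OO,LXYZ}.

We replace all of this by a change of variables. Let $\Psi_t:L^2\to L^2$ be
the flow of the deterministic equation $i\partial_tw+\Delta w=\nN(w)$, and
look for the solution in the form
\begin{equation}\label{eq:ansatz}
u(t)=\Psi_t(y_t).
\end{equation}
Formally, both $\Delta$ and $\nN$ drop out of the equation, which becomes
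\begin{equation}\label{eq:formal}
\mathrm dy_t=\sum_k\sigma_k(t,y_t)\circ\mathrm dB_k(t),\qquad
\sigma_k(t,f)=D\Psi_{-t}(\Psi_tf)[-i\phi_k\Psi_tf].
\end{equation}
The vector fields $\sigma_k$ are tangent to the spheres of $L^2$. They are
also smooth, with derivatives controlled \emph{by the mass alone}, although
the problem is critical. So \eqref{eq:formal} has a global solution by the
basic existence theorem for Lipschitz coefficients. We \emph{define} $u$ by
\eqref{eq:ansatz}. Mass conservation is then built in, and It\^o's formula
for $\Psi_t$ yields both \eqref{eq:bound} and \eqref{eq:duhamel}.

Pulling an equation back along a flow is a classical device; see Kunita
\cite{Kunita} for finite dimensional stochastic equations. With a linear
group in place of $\Psi_t$, it is the moving frame method of Filipovi\'c,
Tappe and Teichmann \cite{FTT}. Formula \eqref{eq:increment} below is of
It\^o--Alekseev--Gr\"obner type \cite{HHJM}. Our contribution is to observe
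that Dodson's theorem makes the nonlinear frame available on all of $L^2$,
and that this frame removes the critical difficulty. We are not aware of an
earlier use of it for \eqref{eq:snls}.

\subsection{Key ingredients}

We regard $L^2=L^2(\RR;\mathbb C)$ as a real Hilbert space, take all
derivatives in the real Fr\'echet sense, and write $\|\cdot\|_p$ for the
$L^p_x$ norm. Let $\yY$ be the Banach space of all $w\in C(\RR;L^2)$ with
\[
\|w\|_\yY=\|w\|_{L^\infty_tL^2_x}+\|w\|_{L^4_tL^\infty_x}<\infty .
\]
Let $\Psi(f)$ denote the whole trajectory $(\Psi_tf)_{t\in\RR}$. The first
ingredient is deterministic. Statements of this kind, and their proof by the
implicit function theorem, are familiar in scattering theory; see \cite{CG}
and \cite[Section~11]{Pausader}.

\begin{prop}[Smoothness of the flow]\label{pr:smooth}
The map $\Psi:L^2\to\yY$ is $C^\infty$. It and each of its derivatives are
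bounded on bounded sets.
\end{prop}

This allows us to solve \eqref{eq:formal}. The next proposition collects
what we need about the solution. If $\alpha$ is a $\yY$-valued process, we
write $\alpha(s,t)\in L^2$ for the value at time $t$ of $\alpha(s)\in\yY$.
When $\alpha$ is adapted, $\alpha(s,t)$ is $\mathcal F_s$-measurable even
for $t>s$.

\begin{prop}[Variation of constants]\label{pr:frame}
Under the hypotheses of Theorem~\ref{th:main}, there are a continuous
adapted $L^2$-valued process $y$, with $y_0=u_0$ and
$\|y_s\|_2=\|u_0\|_2$ for all $s$, and continuous adapted $\yY$-valued
processes $\alpha_k,\beta$ with the following properties. For every
$t\in\RR$ and $0\le r\le r'$, almost surely,
\begin{equation}\label{eq:increment}
\Psi_t(y_{r'})-\Psi_t(y_r)=\int_r^{r'}\beta(s,t)\dd s
+\sum_k\int_r^{r'}\alpha_k(s,t)\dd B_k(s).
\end{equation}
Moreover, almost surely, for all $s\ge0$,
\begin{align}
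\|\alpha_k(s)\|_\yY&\le C_M\|\phi_k\|_\infty,&
\|\beta(s)\|_\yY&\le C_M\Lambda^2,\label{eq:size}\\
\alpha_k(s,s)&=-i\phi_k\Psi_s(y_s),&
\beta(s,s)&=-\tfrac12F\,\Psi_s(y_s).\label{eq:diagonal}
\end{align}
\end{prop}

The last ingredient is Burkholder's inequality in the Banach space $\xX_2$.
Using it in this space is the idea behind the stochastic Strichartz estimate
of Brze\'zniak and Millet \cite{BM}.

\begin{prop}[Burkholder inequality in $\xX_2$]\label{pr:burkholder}
Let $g_k(s,t)$, $s,t\in[0,T]$, be random elements of $L^2$, measurable for
the product of the predictable $\sigma$-field in $(\omega,s)$ and the Borel
$\sigma$-field in $t$. Suppose that $\sum_k\|g_k(s,t)\|_2^2$ is bounded by a
constant. Let $G$ be a jointly measurable version of
$G(t)=\sum_k\int_0^Tg_k(s,t)\dd B_k(s)$. Then for $5\le\rho<\infty$,
\[
\|G\|_{L^\rho_\omega\xX_2(0,T)}\le C\sqrt\rho\,
\Big\|\Big(\sum_k\int_0^T\|g_k(s,\cdot)\|_{\xX_2(0,T)}^2\dd s\Big)^{1/2}
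\Big\|_{L^\rho_\omega}.
\]
\end{prop}

\subsection{Structure of the article}

Section~\ref{sec:prelim} states the quoted results on Schr\"odinger and
It\^o equations. Sections~\ref{sec:existence} and~\ref{sec:uniqueness}
deduce Theorem~\ref{th:main} from the propositions above.
Proposition~\ref{pr:frame} is derived from Proposition~\ref{pr:smooth} in
Section~\ref{sec:frame}, and the latter is proved in
Section~\ref{sec:smooth}. The appendix contains the proof of
Proposition~\ref{pr:burkholder}.

\section{Preliminaries on the deterministic NLS and It\^o equations}
\label{sec:prelim}

\subsection{Strichartz estimates and Dodson's theorem}

Call $(q,r)\in[4,\infty]\times[2,\infty]$ admissible if $2/q+1/r=1/2$. We
use the pairs $(\infty,2)$, $(6,6)$, $(5,10)$ and $(4,\infty)$. For
admissible $(q,r)$ and $(\tilde q,\tilde r)$, the Strichartz estimates
\cite{Cazenave} read
\begin{equation}\label{eq:strichartz}
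\|\sS(t)f\|_{L^q_tL^r_x}\le C\|f\|_2,\qquad
\Big\|\int_0^t\sS(t-s)h(s)\dd s\Big\|_{L^q_tL^r_x}
\le C\|h\|_{L^{\tilde q'}_tL^{\tilde r'}_x},
\end{equation}
on any time interval containing $0$. H\"older's inequality gives
\begin{equation}\label{eq:holder}
\|w_1\cdots w_5\|_{L^1_tL^2_x}\le\prod_{j=1}^5\|w_j\|_\yY,\qquad
\|w\|_{\xX_2(\RR)}\le\|w\|_\yY,\qquad \|w\|_{L^6_{t,x}}\le\|w\|_\yY,
\end{equation}
and, on any time interval,
\begin{equation}\label{eq:difference}
\|\nN(v)-\nN(w)\|_{L^1_tL^2_x}
\le C\big(\|v\|_{\xX_2}^4+\|w\|_{\xX_2}^4\big)\|v-w\|_{\xX_2}.
\end{equation}

\begin{thm}[Dodson \cite{Dodson}]\label{th:dodson}
For every $f\in L^2$, the equation
\begin{equation}\label{eq:nls}
w(t)=\sS(t)f-i\int_0^t\sS(t-s)\nN(w(s))\dd s,\qquad t\in\RR,
\end{equation}
has a unique solution $w\in C(\RR;L^2)\cap L^6(\RR\times\RR)$. It satisfies
$\|w(t)\|_2=\|f\|_2$ for all $t$, and $\|w\|_{L^6_{t,x}}\le C_M$ whenever
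$\|f\|_2\le M$.
\end{thm}

This solution is what we call $\Psi(f)$. By \eqref{eq:strichartz} with
$(\tilde q,\tilde r)=(6,6)$,
\begin{equation}\label{eq:dodson}
\|\Psi(f)\|_\yY\le C\big(\|f\|_2+\|\Psi(f)\|_{L^6_{t,x}}^5\big)\le C_M
\qquad\text{if }\|f\|_2\le M .
\end{equation}
By \eqref{eq:holder}, $\Psi(f)$ is the only solution of \eqref{eq:nls} in
$\yY$. Uniqueness and invariance under time translation give
$\Psi_{-t}\circ\Psi_t=\mathrm{id}$ for all $t\in\RR$.

\subsection{It\^o equations in a Hilbert space}

We use two textbook facts \cite[Chapters~4 and~7]{DZ}. Let
$b,\sigma_k:\RR^+\times L^2\to L^2$ be continuous. Suppose that $b(s,\cdot)$
and $(\sigma_k(s,\cdot))_k$ are bounded and Lipschitz, as maps into $L^2$
and $\ell^2(L^2)$ respectively, uniformly in $s$. First, for every bounded
$\mathcal F_0$-measurable $y_0$, the equation
\begin{equation}\label{eq:sde}
\mathrm dy_s=b(s,y_s)\dd s+\sum_k\sigma_k(s,y_s)\dd B_k(s)
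\end{equation}
has a unique continuous adapted solution on $\RR^+$. Second, if
$H:L^2\to\RR$ is $C^3$ with derivatives bounded on bounded sets, then
It\^o's formula holds:
\begin{equation}\label{eq:ito}
\mathrm dH(y_s)=(\mathcal L_sH)(y_s)\dd s
+\sum_kDH(y_s)[\sigma_k(s,y_s)]\dd B_k(s),
\end{equation}
where
\[
(\mathcal L_sH)(f)=DH(f)[b(s,f)]
+\frac12\sum_kD^2H(f)[\sigma_k(s,f),\sigma_k(s,f)].
\]
We define $\mathcal L_sH$ by the same expression when $H$ takes values in a
Banach space.

\section{Existence: proof assuming Propositions~\ref{pr:frame}
and~\ref{pr:burkholder}}\label{sec:existence}

Take $y,\alpha_k,\beta$ from Proposition~\ref{pr:frame} and put
$u(t)=\Psi_t(y_t)$. The map $(t,f)\mapsto\Psi_tf$ is continuous by
Proposition~\ref{pr:smooth}, so $u$ is continuous and adapted. Moreover
$\|u(t)\|_2=\|y_t\|_2=\|u_0\|_2$ for all $t$.

\subsection{The moment bound}

Fix $T>0$ and $n\ge1$, and let $t_j=jT/n$. For $s\in[t_j,t_{j+1})$, write
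$s_-=t_j$ and $s_+=t_{j+1}$. The process
\[
u_n(t)=\Psi_t(y_{t_-}),\qquad 0\le t<T,
\]
solves the deterministic equation on each $[t_j,t_{j+1})$. The conditions
$t_-\le s\le t$ and $s\le t<s_+$ are equivalent, so \eqref{eq:increment}
with $(r,r')=(t_-,t)$ reads
\begin{equation}\label{eq:error}
u(t)-u_n(t)=\int_0^T\one_{[s,s_+)}(t)\,\beta(s,t)\dd s
+\sum_k\int_0^T\one_{[s,s_+)}(t)\,\alpha_k(s,t)\dd B_k(s).
\end{equation}
Apply Minkowski's inequality to the first term and
Proposition~\ref{pr:burkholder} to the second. This gives
\begin{equation}\label{eq:key}
\begin{split}
\|u-u_n\|_{L^\rho_\omega\xX_2(0,T)}\le{}&
\Big\|\int_0^T\|\beta(s)\|_{\xX_2(s,s_+)}\dd s\Big\|_{L^\rho_\omega}\\
&+C\sqrt\rho\,\Big\|\Big(\sum_k\int_0^T
\|\alpha_k(s)\|^2_{\xX_2(s,s_+)}\dd s\Big)^{1/2}\Big\|_{L^\rho_\omega}.
\end{split}
\end{equation}
By \eqref{eq:size} and \eqref{eq:holder}, the right hand side is at most
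$C_M(\Lambda^2T+\Lambda\sqrt{\rho T})$. Now take $n=1$. Then
$u_1=\Psi(u_0)$ on $[0,T)$, so $\|u_1\|_{\xX_2(0,T)}\le C_M$ by
\eqref{eq:dodson}. Together with $\|u\|_{\xX_1(0,T)}\le M$, this proves
\eqref{eq:bound}.

\subsection{The Duhamel formula}

We use \eqref{eq:key} once more, now letting $n\to\infty$. For fixed
$(\omega,s)$, the functions $\alpha_k(s)$ and $\beta(s)$ belong to
$L^5(\RR;L^{10}_x)$ and do not depend on $n$. Their norms on the shrinking
interval $(s,s_+)$ therefore tend to zero. By \eqref{eq:size} and dominated
convergence, $u_n\to u$ in $L^5_\omega\xX_2(0,T)$. Hence, by
\eqref{eq:difference} and H\"older's inequality in $\omega$,
\begin{equation}\label{eq:nonlinear-limit}
\nN(u_n)\to\nN(u)\qquad\text{in }L^1\big(\Omega\times(0,T);L^2\big).
\end{equation}

Next, split $\sS(-t_{j+1})u(t_{j+1})-\sS(-t_j)u(t_j)$ as
\[
\Big[\sS(-t_{j+1})\Psi_{t_{j+1}}(y_{t_j})-\sS(-t_j)\Psi_{t_j}(y_{t_j})\Big]
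+\sS(-t_{j+1})\Big[\Psi_{t_{j+1}}(y_{t_{j+1}})-\Psi_{t_{j+1}}(y_{t_j})\Big].
\]
Use \eqref{eq:nls} for the first bracket and \eqref{eq:increment} for the
second, and sum over $j$. We obtain
\[
\begin{split}
\sS(-T)u(T)-u_0={}&-i\int_0^T\sS(-s)\nN(u_n(s))\dd s
+\int_0^T\sS(-s_+)\beta(s,s_+)\dd s\\
&+\sum_k\int_0^T\sS(-s_+)\alpha_k(s,s_+)\dd B_k(s).
\end{split}
\]
Elements of $\yY$ are continuous in time with values in $L^2$. So by
\eqref{eq:diagonal}, for fixed $(\omega,s)$ and $n\to\infty$,
\[
\sS(-s_+)\beta(s,s_+)\to-\tfrac12\sS(-s)\big(Fu(s)\big),\qquad
\sS(-s_+)\alpha_k(s,s_+)\to-i\sS(-s)\big(\phi_ku(s)\big)
\]
in $L^2$. All three terms now converge in $L^1_\omega L^2_x$. For the first,
this is \eqref{eq:nonlinear-limit}. For the other two, it follows from
\eqref{eq:size}, dominated convergence and the It\^o isometry. Applying
$\sS(T)$ to the limit gives \eqref{eq:duhamel} at time $T$, almost surely.

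Since $T$ was arbitrary and both sides of \eqref{eq:duhamel} are continuous
in time, the identity holds almost surely for all times. The left hand side
and the three terms without a stochastic integral have paths in $\xX(0,T)$,
by \eqref{eq:bound} and \eqref{eq:strichartz}. Hence so does the remaining
term, and \eqref{eq:duhamel} holds in $\xX(0,T)$.

\section{Uniqueness: end of the proof of Theorem~\ref{th:main}}
\label{sec:uniqueness}

This is the usual local argument; compare \cite{Hornung}. Let $v$ be another
adapted solution with paths in $\xX(0,T)$. The right hand side of
\eqref{eq:duhamel} for $v$ is continuous in $L^2$, so we may take $v$ to be
continuous. Put $z=u-v$. For $\delta>0$, define the stopping times
\begin{align*}
\tau&=T\wedge\inf\{t\ge0:z(t)\ne0\},\\
\tau'&=T\wedge\inf\big\{t\ge\tau:(t-\tau)+\|z(t)\|_2
+\|u\|_{\xX_2(\tau,t)}+\|v\|_{\xX_2(\tau,t)}\ge\delta\big\}.
\end{align*}
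By continuity, $z=0$ on $[0,\tau]$, and $\tau'>\tau$ on the event
$\{\tau<T\}$. The quantity
$Z=\big\|\,\|z\|_{\xX(0,\tau')}\big\|_{L^5_\omega}$ is at most $2\delta$.

Subtract the two Duhamel formulas. For $t\le\tau'$, we may insert the factor
$\one_{(\tau,\tau']}(s)$ in each integrand. We estimate the three resulting
terms in $L^5_\omega\xX(0,T)$. By \eqref{eq:strichartz} and
\eqref{eq:difference}, the nonlinear term contributes at most $C\delta^4Z$,
and the term containing $F$ at most $C\Lambda^2\delta Z$. The stochastic
term has the integrands
\[
g_k(s,t)=-i\,\one_{(\tau,\tau']}(s)\,\one_{\{s\le t\}}\,
\sS(t-s)\big(\phi_kz(s)\big),
\]
and by \eqref{eq:strichartz},
\[
\sum_k\int_0^T\|g_k(s,\cdot)\|^2_{\xX(0,T)}\dd s
\le C\Lambda^2\delta\,\|z\|^2_{\xX_1(0,\tau')}.
\]
So this term contributes at most $C\Lambda\delta^{1/2}Z$. For the $\xX_2$
norm, this follows from Proposition~\ref{pr:burkholder}. For the $\xX_1$
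norm, factor out the unitary operator $\sS(t)$ and use Burkholder's
inequality \eqref{eq:bdg} in $L^2$. Altogether,
\[
Z\le C\big(\delta^4+\Lambda^2\delta+\Lambda\delta^{1/2}\big)Z .
\]
For small $\delta$ this forces $Z=0$. Then $z$ vanishes on $[0,\tau']$, so
$\tau'\le\tau$, and therefore $\tau=T$ almost surely. \qed

\section{Proposition~\ref{pr:smooth} implies Proposition~\ref{pr:frame}}
\label{sec:frame}

\subsection{The coefficients}

For $s\ge0$ and $f\in L^2$, consider the curves
\[
\gamma_k(\theta)=\Psi_{-s}\big(e^{-i\theta\phi_k}\Psi_sf\big),
\qquad\theta\in\RR .
\]
They are smooth in $L^2$ because $\phi_k$ is bounded, and $\gamma_k(0)=f$.
With $g=\Psi_sf$, define
\begin{align*}
\sigma_k(s,f)&=\gamma_k'(0)=D\Psi_{-s}(g)[-i\phi_kg],\\
b(s,f)&=\frac12\sum_k\gamma_k''(0)
=\frac12\sum_k\Big(D^2\Psi_{-s}(g)[i\phi_kg,i\phi_kg]
-D\Psi_{-s}(g)[\phi_k^2g]\Big).
\end{align*}
The evaluation $(t,w)\mapsto w(t)$ is continuous from $\RR\times\yY$ to
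$L^2$, and is linear in $w$ with norm at most one. Hence
Proposition~\ref{pr:smooth} shows that $\sigma_k$ and $b$ are continuous in
$(s,f)$. It also shows that on the ball $\|f\|_2\le M+1$, uniformly in $s$,
\begin{equation}\label{eq:lipschitz}
\begin{gathered}
\sigma_k(s,\cdot)\text{ is bounded and Lipschitz with constant }
C_M\|\phi_k\|_\infty,\\
b(s,\cdot)\text{ is bounded and Lipschitz with constant }C_M\Lambda^2 .
\end{gathered}
\end{equation}
Let $\mathcal L_s$ be the operator in \eqref{eq:ito} for these coefficients.
For every smooth map $H$ from $L^2$ to a Banach space, the chain rule gives
\begin{equation}\label{eq:chain}
DH(f)[\sigma_k(s,f)]=(H\circ\gamma_k)'(0),\qquad
(\mathcal L_sH)(f)=\frac12\sum_k(H\circ\gamma_k)''(0).
\end{equation}

\subsection{The process}

Let $\chi:L^2\to[0,1]$ be Lipschitz, equal to $1$ for $\|f\|_2\le M$ and to
$0$ for $\|f\|_2\ge M+1$. By \eqref{eq:lipschitz}, the coefficients
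$\chi^2b$ and $(\chi\sigma_k)_k$ are globally bounded and Lipschitz. Let $y$
be the global solution of \eqref{eq:sde} with these coefficients and with
$y_0=u_0$. The corresponding operator in It\^o's formula is
$\chi^2\mathcal L_s$.

Take $H(f)=\|f\|_2^2$. Since $\phi_k$ is real and $\Psi_{\pm s}$ preserve
the mass, $H\circ\gamma_k$ is constant. Both expressions in \eqref{eq:chain}
vanish, and It\^o's formula gives $\|y_s\|_2=\|u_0\|_2\le M$ for all $s$,
almost surely. In particular $\chi(y_s)=1$ throughout, so $y$ solves
\eqref{eq:sde} with the coefficients $b$ and $\sigma_k$ themselves.

Now set
\[
\alpha_k(s)=D\Psi(y_s)[\sigma_k(s,y_s)],\qquad
\beta(s)=(\mathcal L_s\Psi)(y_s).
\]
By Proposition~\ref{pr:smooth} and \eqref{eq:lipschitz}, these are
continuous adapted $\yY$-valued processes satisfying \eqref{eq:size}.
Formula \eqref{eq:increment} is It\^o's formula \eqref{eq:ito} for
$H(f)=\langle\Psi_tf,e\rangle$, with $t$ fixed and $e$ running through an
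orthonormal basis of $L^2$. Finally, take $H=\Psi_s$ in \eqref{eq:chain}.
Then $H\circ\gamma_k(\theta)=e^{-i\theta\phi_k}\Psi_sf$, whose first two
derivatives at $\theta=0$ are $-i\phi_k\Psi_sf$ and $-\phi_k^2\Psi_sf$. With
$f=y_s$, this is \eqref{eq:diagonal}. \qed

\begin{rmk}
The construction also gives Lipschitz dependence on the data. Let
$u_0,\tilde u_0$ be $\mathcal F_0$-measurable with $L^2$ norms at most $M$.
Then $y$ and $\tilde y$ solve the same Lipschitz equation, so the Burkholder
and Gronwall inequalities bound $\|y-\tilde y\|_{L^\rho_\omega\xX_1(0,T)}$
by a multiple of $\|u_0-\tilde u_0\|_{L^\rho_\omega L^2_x}$. Moreover
$u(s)$, $\alpha_k(s)$ and $\beta(s)$ are Lipschitz functions of $y_s$, with
constants $C_M$, $C_M\|\phi_k\|_\infty$ and $C_M\Lambda^2$. Subtracting the
two copies of \eqref{eq:error} with $n=1$ and estimating as in
\eqref{eq:key}, we get
\[
\|u-\tilde u\|_{L^\rho_\omega\xX(0,T)}
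\le C_{M,\Lambda,\rho,T}\,\|u_0-\tilde u_0\|_{L^\rho_\omega L^2_x}.
\]
\end{rmk}

\section{Proof of Proposition~\ref{pr:smooth}}\label{sec:smooth}

For $w\in\yY$, let
\[
P(w)(t)=-i\int_0^t\sS(t-s)\big(w^3\bar w^2\big)(s)\dd s .
\]
By \eqref{eq:strichartz} and \eqref{eq:holder}, $P$ is the restriction to
the diagonal of a bounded real $5$-linear map $\yY^5\to\yY$. So $P$ is
smooth, with all derivatives bounded on bounded sets. Recall that $\Psi(f)$
is the only solution $w\in\yY$ of
\begin{equation}\label{eq:implicit}
w-P(w)=\sS(\cdot)f .
\end{equation}

We claim that $\mathrm{id}-DP(w)$ is invertible on $\yY$ for every
$w\in\yY$. Put $A=DP(w)$ and $K=5\|w\|_\yY^4$. Then
\[
(Ah)(t)=-i\int_0^t\sS(t-s)\big(3|w|^4h+2|w|^2w^2\bar h\big)(s)\dd s,
\]
and the $L^2$ norm of the integrand is at most
$5\|w(s)\|_\infty^4\|h(s)\|_2$. By induction on $n$,
\[
\|(A^nh)(t)\|_2\le
\frac1{n!}\Big|\int_0^t5\|w(s)\|_\infty^4\dd s\Big|^n\|h\|_\yY
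\le\frac{K^n}{n!}\|h\|_\yY .
\]
Also $\|A^{n+1}h\|_\yY\le CK\|A^nh\|_{L^\infty_tL^2_x}$ by
\eqref{eq:strichartz}. Hence $\sum_nA^n$ converges in operator norm, however
large $K$ is, and
\begin{equation}\label{eq:inverse}
\big\|(\mathrm{id}-DP(w))^{-1}\big\|_{\yY\to\yY}\le1+CKe^K .
\end{equation}

By the implicit function theorem, \eqref{eq:implicit} has a solution
depending smoothly on $f$ near any given point of $L^2$. By uniqueness, this
solution is $\Psi(f)$. Thus $\Psi$ is $C^\infty$.

Now differentiate \eqref{eq:implicit} $n$ times in $f$. The expression
$\big(\mathrm{id}-DP(\Psi(f))\big)D^n\Psi(f)$ equals $\sS(\cdot)$ if $n=1$.
If $n\ge2$, it is a finite sum of terms of the form
\[
D^jP(\Psi(f))\big[D^{n_1}\Psi(f),\dots,D^{n_j}\Psi(f)\big],
\qquad 1\le n_1,\dots,n_j<n .
\]
By \eqref{eq:dodson}, \eqref{eq:inverse} and induction on $n$, each
$D^n\Psi$ is bounded on bounded sets. \qed

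\appendix

\section{Burkholder inequality and proof of
Proposition~\ref{pr:burkholder}}

A Banach space $E$ is $2$-smooth if, for some $D$ and all $x,x'\in E$,
\[
\|x+x'\|^2+\|x-x'\|^2\le2\|x\|^2+2D^2\|x'\|^2 .
\]
Hilbert spaces are $2$-smooth. If $E$ is $2$-smooth and $2\le p<\infty$,
then so is $L^p(\mu;E)$, with a constant independent of the measure $\mu$
\cite[Proposition~2.2]{NV}. In particular, $\xX_2(0,T)$ is $2$-smooth with
an absolute constant.

For predictable processes $h_k$ with values in a separable $2$-smooth space
$E$, and for $2\le\rho<\infty$, Burkholder's inequality \cite{Seidler,NV}
states that
\begin{equation}\label{eq:bdg}
\Big\|\sup_{r\le T}\Big\|\sum_k\int_0^rh_k(s)\dd B_k(s)\Big\|_E
\Big\|_{L^\rho_\omega}
\le C_D\sqrt\rho\,
\Big\|\Big(\sum_k\int_0^T\|h_k(s)\|_E^2\dd s\Big)^{1/2}\Big\|_{L^\rho_\omega}.
\end{equation}
The integral exists whenever the right hand side is finite. The references
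state this with the $\gamma$-radonifying norm of $(h_k(s))_k$ on the right.
That norm is at most $C_D(\sum_k\|h_k(s)\|_E^2)^{1/2}$, since $2$-smooth
spaces have type~$2$.

\begin{proof}[Proof of Proposition~\ref{pr:burkholder}]
We may assume that the right hand side of the claimed inequality is finite.
Take $E=\xX_2(0,T)$ and $h_k(s)=g_k(s,\cdot)$, which is predictable by
Pettis' measurability theorem. By \eqref{eq:bdg}, the $E$-valued integral
$\tilde G=\sum_k\int_0^Th_k(s)\dd B_k(s)$ satisfies the claimed bound. It
remains to identify $\tilde G$ with $G$.

Let $\varphi\in C_c^\infty((0,T)\times\RR)$. Continuous linear functionals
commute with stochastic integrals, so almost surely
\[
\int_0^T\langle\tilde G(t),\varphi(t)\rangle\dd t
=\sum_k\int_0^T\Big(\int_0^T\langle g_k(s,t),\varphi(t)\rangle\dd t\Big)
\dd B_k(s)
=\int_0^T\langle G(t),\varphi(t)\rangle\dd t .
\]
The second equality is the stochastic Fubini theorem \cite[Chapter~4]{DZ},
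which applies because $\sum_k\|g_k(s,t)\|_2^2$ is bounded. Letting $\varphi$
run through a countable family that separates locally integrable functions,
we conclude that almost surely $G=\tilde G$ almost everywhere on
$(0,T)\times\RR$.
\end{proof}

\end{document}
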